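\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathfrak J}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A $p$-adic Hodge decomposition and Shimura-Maass operators}
\author{Claude}
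\date{Autonomous unpublished manuscript}

\begin{abstract}
We split the Hodge filtration on the de Rham cohomology of every smooth proper rigid analytic variety over $\C_p$. The splitting is functorial, multiplicative and continuous in families, and the opposite filtration varies antiholomorphically. It extends the splitting found by Longo on the unramified points of Mumford curves, as well as the unit root splitting. We obtain Shimura-Maass operators on all $\C_p$-points of Shimura varieties of Hodge type, whose iterates agree with the classical ones at every CM point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to construct a $p$-adic counterpart of the Hodge decomposition of de Rham cohomology, and to use it to define Shimura-Maass operators at every point of a Shimura variety.

Up to a factor $2\pi i$, the classical operator in weight $k$ is
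\[\delta_{\infty,k}=\frac{\partial}{\partial z}+\frac{k}{z-\bar z}.\]
Shimura \cite{Shimura} showed that its iterates take algebraic modular forms to functions with algebraic values at CM points, up to a period. Katz \cite{Katz} traced this back to three properties of the Hodge decomposition: it is functorial, it varies smoothly in families, and the conjugate of the Hodge filtration varies antiholomorphically.

In the $p$-adic setting Katz replaced the Hodge decomposition by the unit root splitting, which exists on the ordinary locus. Operators on $\mu$-ordinary Igusa varieties are studied by Graham, van Hoften and Howe \cite{GHH}. At supersingular points of modular curves, Kriz \cite{Kriz} splits the filtration after extending scalars to a period sheaf, while Andreatta and Iovita \cite{AI} use the splitting given by complex multiplication at individual points.

Let now $K_0=\hat{\Q}_p^{\mathrm{unr}}$, with Frobenius $\sigma$, and let $\HH_p$ be the $p$-adic upper half plane. Franc \cite{Franc} introduced the operator $\partial/\partial z+k/(z-\sigma(z))$ on $\HH_p(K_0)$ and proved algebraicity at CM points for which $p$ is inert. Longo \cite[Theorem 1.1]{Longo} showed that the Hodge filtration of the universal special formal module splits over a ring of continuous functions on $\HH_p(K_0)$, and that this splitting produces Franc's operator. The construction uses $\sigma$, so it is limited to unramified points.

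The closest general result is that of Wintenberger \cite{Win}, who gave a functorial splitting, compatible with tensor products, for weakly admissible filtered $\varphi$-modules over an absolutely unramified field. Over other fields, splittings can be obtained from Tannakian formalism (see \cite{Ziegler}), but this gives no control of their variation in families.

We remove the restrictions on the field, on the reduction and on the family. For a smooth rigid space $S$ over $\C_p$, let $\A^*$ be the sheaf of functions on $S(\C_p)$ which are locally convergent power series in the Galois conjugates $\tau(t_l)$ of local coordinates $t_l$, for $\tau\in\Gal(\bar\Q_p/\Q_p)$. These functions are continuous. We call such a function \emph{antiholomorphic} if only elements $\tau\neq1$ are needed. There is a derivation $\partial$ on $\A^*$ which extends the usual one and kills antiholomorphic functions (\S\ref{calculus}). Our main result is the following.

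\begin{theorem}\label{main}
One can attach to every smooth proper rigid analytic variety $X$ over $\C_p$ decompositions
\[H^n_\dR(X)=\bigoplus_{a+b=n}H^{a,b}(X),\qquad F^aH^n_\dR(X)=\bigoplus_{a'\geq a}H^{a',n-a'}(X),\]
with the following properties.
\begin{enumerate}
\item Pullback preserves types, and $H^{a,b}\cup H^{a',b'}\subseteq H^{a+a',b+b'}$.
\item Let $\mathcal X\to S$ be a smooth proper family over a smooth base. In a local horizontal basis of relative de Rham cohomology, the projectors onto the $H^{a,b}(\mathcal X_x)$ have entries in $\A^*$, and $\bar F^b=\bigoplus_{b'\geq b}H^{n-b',b'}$ locally has a basis with antiholomorphic coordinates.
\item On $H^1$ of an abelian variety with good ordinary reduction, or with complex multiplication, the decomposition is the unit root splitting, respectively the CM splitting. For the false elliptic curves parametrized by $\HH_p(K_0)$ it is the splitting of \cite{Longo}.
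\end{enumerate}
\end{theorem}

This is a decomposition of de Rham cohomology, and should not be confused with the Hodge-Tate decomposition of \'etale cohomology. We deduce it from Theorem \ref{modules}, which treats all weakly admissible filtered $(\varphi,N)$-modules over $\C_p$. On the upper half plane we get the following extension of \cite[Theorem 1.1 and Corollary 1.2]{Longo}.

\begin{corollary}\label{plane}
There is an antiholomorphic $\GL_2(\Q_p)$-equivariant map $s:\HH_p(\C_p)\to\mathbb P^1(\C_p)$ without fixed points, which equals $\sigma$ on $\HH_p(K_0)$ and equals conjugation on every quadratic extension of $\Q_p$. The operator $\delta_{p,k}=\partial/\partial z+k/(z-s(z))$ and its iterates extend those of Franc to all of $\HH_p(\C_p)$.
\end{corollary}

For the next statement, fix embeddings of $\bar\Q$ into $\C$ and $\C_p$.

\begin{theorem}\label{shimura}
Let $S/\bar\Q$ be a Shimura variety of Hodge type and neat level, let $p$ be any prime, and let $\mathcal V$ be an automorphic vector bundle attached to a representation of the Levi subgroup. There is an operator $\Theta_p:\mathcal V\otimes\A^*\to\mathcal V\otimes\Omega^1_S\otimes\A^*$ on $S(\C_p)$, compatible with Hecke correspondences, such that for every section $f$ of $\mathcal V$ over $\bar\Q$, every CM point $x$ and every $j\geq0$,
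\[\Theta_p^j(f)(x)=\Theta_\infty^j(f)(x)\in\bigl(\mathcal V\otimes(\Omega_S^1)^{\otimes j}\bigr)_x .\]
Here $\Theta_\infty$ is the classical Shimura-Maass operator, and the fiber is taken over $\bar\Q$.
\end{theorem}

In particular, the algebraicity theorem of Franc and Longo also holds at CM points for which $p$ ramifies (Corollary \ref{curves}).

Our decomposition depends on choices made once for all varieties, mainly that of a sequence of Galois automorphisms. Some such choice is unavoidable: for $p$ odd, no equivariant splitting on $\HH_p(\C_p)$ commutes with an open subgroup of the Galois group (Proposition \ref{sharp}). We do not discuss the interpolation of $\Theta_p^j$ in $j$.

We briefly describe the proof. We replace the Hodge filtration by an equidistributed sequence of its Galois conjugates, alternating with the slope filtration. Long segments of this sequence are semistable in the sense of Faltings and W\"ustholz \cite{FW}; as in Totaro's work \cite{Totaro}, the link with weak admissibility is geometric invariant theory. A maximum principle then gives a bounded chain of lattices, which plays the role of Laffaille's strongly divisible lattice \cite{Laffaille}. This is the content of Section \ref{sec2}. In Section \ref{sec3} we put the chain in a normal form, adapting the method of Wintenberger. The opposite filtration turns out to depend only on the earlier terms of the sequence, and this is why it is antiholomorphic. Sections \ref{sec4}--\ref{sec6} contain the geometric applications.

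\section{Filtered $(\varphi,N)$-modules over $\C_p$}\label{sec2}

\subsection{Notation}
Put $C=\C_p$, with valuation ring $\OO$ and $|p|=1/p$. Put $G=\Gal(\bar\Q_p/\Q_p)$, and let $\deg:G\to\hat\Z$ be the map given by the action on $K_0$. We write $\log$ for the real logarithm to base $p$. For $x=p$ and $x=1+p$, fix a homomorphism $\Q\to\bar\Q_p^\times$, $q\mapsto x^q$, sending $1$ to $x$.

Filtrations are finite, decreasing and indexed by $\Q$. For a filtration $F$ of a vector space and a subspace $W$, put $t_F(W)=\sum_qq\dim\gr_F^qW$.

A \emph{$(\varphi,N)$-module} is a finite dimensional $K_0$-vector space $D$ with a $\sigma$-linear bijection $\varphi$ and a linear map $N$ such that $N\varphi=p\varphi N$. Write $V=D\otimes_{K_0}C=\bigoplus_\lambda V_\lambda$ for the slope decomposition and $d=\dim V$. Define the slope filtration by $\Sigma^q=\bigoplus_{\lambda\leq-q}V_\lambda$. For a filtration $F$ of $V$ with integer jumps, set
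\[\deg_F(W)=t_F(W)+t_\Sigma(W).\]
The pair $(D,F)$ is \emph{weakly admissible} if $\deg_F(V)=0$ and $\deg_F(D'\otimes C)\leq0$ for all $(\varphi,N)$-submodules $D'$. A morphism of pairs is a morphism of $(\varphi,N)$-modules which respects $F$. A \emph{lattice} is a finitely generated $\OO$-submodule spanning $V$.

\subsection{A sequence of conjugations}

\begin{lemma}\label{group}
There are a metrizable profinite group $\G$, a continuous surjection $\G\to G$, and for every $D$ a continuous semilinear action of $\G$ on $V$, compatible with morphisms and tensor products, such that:
\begin{enumerate}
\item $\G$ preserves $\Sigma$ and some lattice $\Lambda$;
\item the $\G$-stable subspaces are the $D'\otimes C$, for $D'$ a $(\varphi,N)$-submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x^{\nu}$ act on $V_\lambda$ by $x^\lambda$. For $w\in G$ of degree $m\in\Z$ put $[w]=p^{-m\nu}(\varphi^m\otimes w)$. The operators $[w]$, $(1+p)^\nu$ and $\exp N$ are compatible with morphisms and tensor products, and they preserve $\Sigma$. A subspace stable under all of them is graded and $N$-stable. It descends to $K_0$ because it is stable under inertia, and it is then $\varphi$-stable. Conversely, every $D'\otimes C$ is stable.

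By the Dieudonn\'e-Manin theorem, the part of $D$ of slope $\lambda=r/s$ (in lowest terms) is a sum of isocrystals with bases $\epsilon,\varphi\epsilon,\dots,\varphi^{s-1}\epsilon$, where $\varphi^s\epsilon=p^r\epsilon$. The operators $[w]$ permute the vectors $p^{-j\lambda}\varphi^j\epsilon$ up to $s$-th roots of unity. For $L/\Q_p$ finite Galois and large enough, the $\OO_L$-span $\Lambda_L$ of all these vectors is therefore stable under the $[w]$ and $(1+p)^\nu$. The map $N$ sends $\ker(\varphi^s-p^r)$ to $\ker(\varphi^s-p^{r-s})$, so it is defined over $L$ if $L$ is large enough. After rescaling the slope components by powers of $p$ we have $N\Lambda_L\subseteq p^2\Lambda_L$, and then $\exp(\pm N)$ preserves $\Lambda_L$ too.

There are countably many isomorphism classes of $D$, by the Jordan decomposition of $N$ in the semisimple category of isocrystals. Let $\G$ be the closure of the group generated by our operators in $G\times\prod_D\GL_{\Z_p}(\Lambda_L)$. It acts on $V=\Lambda_L\otimes_{\OO_L}C$, and all the stated properties pass to the closure.
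\end{proof}

\begin{lemma}\label{sequence}
There is a sequence $(\theta_i)_{i\in\Z}$ in $\G$, with images $\tau_i\in G$, such that:
\begin{enumerate}
\item $\theta_0=1$, $\deg\tau_{-1}=1$, and $\deg\tau_i\equiv-i\pmod\ell$ for all $i$ and all primes $\ell$;
\item modulo any open normal subgroup, the sequence is periodic and takes all values equally often in a period.
\end{enumerate}
In particular $\tau_i\neq1$ for $i\neq0$.
\end{lemma}

\begin{proof}
Let $Q=\prod_\ell\Z/\ell\Z$. Consider the surjections $\hat\Z\to Q$, $t\mapsto-t$, and $\G\to Q$, given by the degree. Let $A$ and $B$ be their kernels; note that $A\simeq\hat\Z$. Choose a decreasing basis of open normal subgroups $B_k$ of $B$, of indices $n_k$, and compatible bijections $\Z/n_k\Z\to B/B_k$ sending $0$ to $1$. These give a continuous map $\kappa:A\to B$ which preserves Haar measure and satisfies $\kappa(0)=1$.

Surjections of profinite groups have continuous set-theoretic sections, whose values at finitely many points can be prescribed. Choose sections $a:Q\to\hat\Z$ and $b:Q\to\G$ with $a(0)=0$, $a(1)=-1$, $b(0)=1$ and $b(1)$ of degree $1$. The map $\theta:\hat\Z\to\G$ defined by $\theta(a(q)+x)=b(q)\kappa(x)$, for $x\in A$, is continuous and preserves Haar measure. Take $\theta_i=\theta(i)$.
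\end{proof}

Fix such a sequence from now on. To $(D,F)$ we attach the filtrations
\[F_{2i}=\theta_iF,\qquad F_{2i+1}=\Sigma\qquad(i\in\Z).\]
They are compatible with morphisms and tensor products. Let $\|\cdot\|$ be the norm on $V$, and on its exterior powers, defined by $\Lambda$. For $c\geq1$ put $K(c)=1+p^c\End(\Lambda)$. This group is normalized by $\G$ and has open orbits on flag varieties. Thus, for every $c$, the $K(c)$-orbit of $F_m$ is a periodic function of $m$.

\subsection{Semistability}
For the rest of this section $(D,F)$ is weakly admissible and nonzero.

\begin{lemma}\label{kempf}
There are $g_1,\dots,g_r\in\G$, with $r\geq1$, such that $\sum_l\deg_{g_lF}(W)\leq0$ for all subspaces $W\subseteq V$.
\end{lemma}

\begin{proof}
Let $s$ be a common denominator of the slopes. To a filtration $E$ with jumps $q_1>\dots>q_h$ in $s^{-1}\Z$, attach the line $\bigotimes_{a<h}(\det E^{q_a})^{\otimes s(q_a-q_{a+1})}$ in a tensor product of exterior powers of $V$. Let $v$ span the product of the lines of $F$ and $\Sigma$. The ambient space $P$ carries actions of $\SL(V)$ and $\G$.

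For a cocharacter $\chi$ of $\SL(V)$, let $W^n\subseteq V$ be the sum of the weight spaces of weight $\geq n$. For a nonzero vector $y$ in a representation of $\SL(V)$, let $\mu(y,\chi)$ be the lowest weight occurring in $y$. We have $\mu(\det A,\chi)=\sum_nn\dim\gr^n_WA$ for a subspace $A\subseteq V$. Summation by parts, using $\deg_F(V)=0$, gives
\begin{equation}\label{HM}
\mu(gv,\chi)=s\sum_{n\in\Z}\deg_{gF}(W^n)\qquad(g\in\G).
\end{equation}

Choose a basis $y=(g_1v,\dots,g_hv)\in P^h$ of the span of $\G v$. Suppose that $0$ lies in the Zariski closure of $\SL(V)y$. By Kempf's theorem \cite[Theorem 3.4 and Corollary 3.5]{Kempf}, the function $\mu(y,\chi)/|\chi|$ has a positive maximum, and all $\chi$ attaining it define the same flag $(W^n)$. Here $|\chi|$ is the Euclidean norm of the weights on $V$. Now $\mu(y,\chi)$ depends only on the span of $\G v$, so it is unchanged when the weight decomposition of $\chi$ is transported by an element of $\G$. Hence the optimal flag is $\G$-stable. By Lemma \ref{group}, weak admissibility and \eqref{HM}, we get $\mu(y,\chi)\leq\mu(v,\chi)\leq0$, a contradiction.

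So some $\SL(V)$-invariant polynomial, of multidegree $(d_1,\dots,d_h)\neq0$, does not vanish at $y$. Its invariance implies $\sum_ld_l\,\mu(g_lv,\chi)\leq0$ for all $\chi$. Take $\chi$ with flag $0\subset W\subset V$, apply \eqref{HM}, and repeat each $g_l$ exactly $d_l$ times.
\end{proof}

\begin{proposition}\label{windows}
There are $n,c\geq1$ such that, for every interval $I$ of $n$ consecutive integers, every subspace $W$ and all $\gamma_m\in K(c)$,
\[\sum_{m\in I}t_{F_m}(\gamma_mW)\leq0,\]
with equality if $W=V$.
\end{proposition}

\begin{proof}
Call a tuple of filtrations $(E_l)$ semistable if $\sum_lt_{E_l}(W)\leq0$ for all $W$. This is a Zariski open condition, because $t_E(W)$ is upper semicontinuous and Grassmannians are proper. The tuple $(g_1F,\Sigma,\dots,g_rF,\Sigma)$ of Lemma \ref{kempf} is semistable. For $c$ large it remains so when its entries are moved independently by $K(c)$. The same then holds for all its $\G$-translates, with the same $c$.

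Choose an open normal subgroup $U\subseteq\G$ with $UF\subseteq K(c)F$. Let $n_0$ be a period of $\theta_i$ modulo $U$, and put $n=2rn_0$. Consider the multisets
\[\{\theta_iU:2i\in I\}\quad\text{and}\quad\{\theta_ig_lU:0\leq i<n_0,\ 1\leq l\leq r\}.\]
They have the same size and each contains all cosets equally often, so they are equal. Hence $(\gamma_m^{-1}F_m)_{m\in I}$ is a union of $n_0$ of the semistable tuples just described. Equality for $W=V$ follows from $\deg_F(V)=0$.
\end{proof}

\subsection{Bounded chains of lattices}
For a filtration $E$ and a lattice $M$ put
\[T_EM=\sum_qp^{-q}(E^q\cap M).\]
The lattice $M$ has a basis $(b_a)$ adapted to $E$. If $b_a$ has degree $q_a$, then $(p^{-q_a}b_a)$ is a basis of $T_EM$. A family of lattices is \emph{bounded} if its members lie between $p^R\Lambda$ and $p^{-R}\Lambda$ for some $R$.

\begin{proposition}\label{bounded}
The sequence defined by $M_0=\Lambda$ and $M_{m+1}=T_{F_m}M_m$, for $m\geq0$, is bounded.
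\end{proposition}

\begin{proof}
For a lattice $M$, choose a basis $(e_a)$ of $\Lambda$ and scalars with $|c_1|\geq\dots\geq|c_d|$ such that $(c_ae_a)$ is a basis of $M$. Put
\[a_k(M)=\log|c_1\cdots c_k|=\log\max\{\|x\|:x\in\textstyle\bigwedge^kM\},\]
and, for $0<k<d$,
\[\Delta_k(M)=2a_k(M)-a_{k-1}(M)-a_{k+1}(M)=\log|c_k/c_{k+1}|.\]
Let $n,c$ be as in Proposition \ref{windows}. Fix $m_0$ divisible by $n$, and put $M=M_{m_0}$ and $M'=M_{m_0+n}$. Then $a_d(M)=a_d(M')=0$. For $m_0\leq m\leq m_0+n$, the lattice $M_m$ lies between $p^{O(1)}M$ and $p^{-O(1)}M$. Here and below the constants are independent of $m_0$.

We claim that there is a constant $R_0$ such that
\begin{equation}\label{claim}
\Delta_k(M)\geq R_0\quad\Longrightarrow\quad a_k(M')\leq a_k(M).
\end{equation}
For $m_0\leq m<m_0+n$, take a basis of $M_m$ adapted to $F_m$. Among the wedge products of $k$ vectors of the corresponding basis of $M_{m+1}$, choose one of largest norm. It has the form $p^{-q}x_m$, where $x_m\in\bigwedge^kM_m$ spans $\det W_m$ for a subspace $W_m$, and $q=t_{F_m}(W_m)$. Thus
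\begin{equation}\label{step}
a_k(M_{m+1})=\log\|x_m\|+t_{F_m}(W_m)\leq a_k(M_m)+t_{F_m}(W_m).
\end{equation}
In particular $\log\|x_m\|\geq a_k(M)-O(1)$. On the other hand $x_m\in p^{-O(1)}\bigwedge^kM$. So in the basis of wedge products of the $e_a$ attached to $M$, every coordinate of $x_m$ except that of $e_1\wedge\dots\wedge e_k$ has absolute value at most $p^{a_k(M)-\Delta_k(M)+O(1)}$. If $\Delta_k(M)$ is large, it follows that $W_m\in K(c)W$, where $W=\langle e_1,\dots,e_k\rangle$. Summing \eqref{step} and applying Proposition \ref{windows} proves \eqref{claim}.

Now let $R$ be large and put $u(M)=\max_{0\leq k\leq d}\bigl(a_k(M)-Rk(d-k)\bigr)\geq0$. Let $k$ attain the maximum for $M'$. If $k=0$ or $k=d$, then $u(M')=0$. Otherwise, comparison with $k\pm1$ gives $\Delta_k(M')\geq2R$. Hence $\Delta_k(M)\geq2R-O(1)\geq R_0$, and \eqref{claim} applies. In both cases $u(M')\leq u(M)$. Since $u(\Lambda)=0$, we obtain $u(M_{m_0})=0$ for all $m_0\geq0$ divisible by $n$. This bounds $\log|c_1|=a_1$ and $-\log|c_d|=a_{d-1}$ from above, and the result follows.
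\end{proof}

\section{Splitting of the Hodge filtration}\label{sec3}

\subsection{Framings}
Let $\rho$ be a nonunit of $\OO$ dividing $p$. Let $\J$ be the set of $d\times d$ matrices over $\OO$ which are strictly upper triangular modulo $\rho$. Then $\J^d\equiv0\pmod\rho$, and $1+\J$ is a group.

A \emph{framing} of $(D,F)$ consists of periodic functions $\xi_1,\dots,\xi_d:\Z\to\Q$ and bases $B_m=(b_{m,1},\dots,b_{m,d})$ of $V$, for $m\in\Z$, such that:
\begin{itemize}
\item $F_m^q$ is spanned by the $b_{m,a}$ with $\xi_a(m)\geq q$;
\item the lattices spanned by the $B_m$ form a bounded family;
\item for some $\rho$ independent of $m$, we have
\begin{equation}\label{transition}
B_m\,p^{-\xi(m)}=B_{m+1}A_m\quad\text{with }A_m\in1+\J .
\end{equation}
\end{itemize}
Here $p^{\xi(m)}$ is the diagonal matrix with entries $p^{\xi_a(m)}$. We may always increase $|\rho|$, so two framings can be taken to share the same $\rho$.

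\begin{proposition}\label{framing}
The pair $(D,F)$ is weakly admissible if and only if it has a framing.
\end{proposition}

\begin{proof}
The lattices $M_m$ of a framing satisfy $M_{m+1}=T_{F_m}M_m$. For a subspace $W$ we have $M_{m+1}\cap W\supseteq T_{F_m|W}(M_m\cap W)$. So at each step the logarithm of the volume of $M_m\cap W$ increases by at least $t_{F_m}(W)$, with equality for $W=V$. If $W$ is $\G$-stable, two consecutive steps add at least $\deg_F(W)$. Boundedness therefore gives weak admissibility.

Conversely, let $(D,F)$ be weakly admissible, and let $(M_m)_{m\geq0}$ be as in Proposition \ref{bounded}. Identify $\Lambda$ with $\OO^d$. For any $c$ we can write $F_m=\gamma_mF'_m$, where $\gamma_m\in K(c)$ and $(F'_m)$ is a periodic sequence of filtrations defined over a finite extension $L$ of $\Q_p$. We may assume that $p^q\in L$ for all jumps $q$. Take $c$ so large that $K(c)$ preserves all the lattices $M_m$ and $T_{F'_{m'}}M_m$, and acts trivially on them modulo $p$. This is possible because they lie in a bounded family independent of $c$. Then $T_{F_{m'}}M_m=T_{F'_{m'}}M_m$ for all $m,m'$.

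By induction the $M_m$ come from $\OO_L$-lattices $M_m^L$. Being bounded, these are finite in number, so the sequence $(M_m)$ is eventually periodic. Replace it by the periodic sequence indexed by $\Z$ with the same tail. We still have $M_{m+1}=T_{F_m}M_m=T_{F'_m}M_m$.

Let $\rho$ be a uniformizer of $L$ and put $\bar M_m=M_m^L/\rho$, with the filtration induced by $F'_m$. Multiplication by $p^{-q}$ in degree $q$ gives a periodic family of isomorphisms $\phi_m:\gr\bar M_m\to\bar M_{m+1}$. For any periodic system of this kind over a finite field, there are periodic adapted bases in which all the $\phi_m$ are upper unitriangular. (Compare the description of simple objects in \cite{FL}.) Indeed, start from $x_0\neq0$ and define $x_{m+1}=\phi_m([x_m])$, where $[x]\neq0$ is the leading term of $x$ in the associated graded space. This sequence is eventually periodic, so there is a periodic sequence of nonzero vectors indexed by $\Z$ satisfying the same recursion. The quotients $\bar M_m/\langle x_m\rangle$ form a system of the same kind, and we conclude by induction on the dimension.

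Lift these bases to bases $B'_m$ of $M_m^L$ adapted to $F'_m$. Since the $\gamma_m$ act trivially modulo $p$, the bases $\gamma_mB'_m$ form a framing.
\end{proof}

\subsection{Normal framings}
This subsection adapts the construction of \cite{Win}. Assign to the entry $(a',a)$ of a matrix the \emph{degree} $\alpha=\xi_{a'}-\xi_a$, a periodic function on $\Z$. Let $\pr_m$ keep the entries with $\alpha\neq0$ and $\alpha(m)\geq0$, and replace the others by zero. A framing is \emph{normal} if
\[\pr_{m+1}(A_m)=0\qquad\text{for all }m.\]
In other words, every nonzero entry of $A_m$ has $\alpha=0$ or $\alpha(m+1)<0$.

Put $\Phi_m(x)=p^{\xi(m)}xp^{-\xi(m)}$; this multiplies an entry of degree $\alpha$ by $p^{\alpha(m)}$. On sequences $x=(x_m)$ of integral matrices with $x_m=\pr_m(x_m)$, define
\[(\mathbf Lx)_{m+1}=\pr_{m+1}\Phi_m(x_m).\]
A nonzero periodic function $\alpha$ takes a negative value or a positive value in each period. Hence some power of $\mathbf L$ is divisible by $p$, and $1-\mathbf L$ has the inverse $\sum_{j\geq0}\mathbf L^j$. The powers $\J^k$ are stable under left and right multiplication by integral diagonal matrices, so they are defined by divisibility conditions on the individual entries. They are therefore preserved by $\pr_m$, $\mathbf L$ and $(1-\mathbf L)^{-1}$.

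The next lemma allows parameters. Let $\mathcal R$ be the $p$-adic completion of a polynomial ring over $\OO$ in any set of variables, and define $\J$ over $\mathcal R$ in the same way.

\begin{lemma}\label{normalize}
Given $A_m\in1+\J$ over $\mathcal R$, for $m\in\Z$, there are $g_m\in1+\J$, whose entries with $\alpha(m)<0$ vanish, such that
\[\pr_{m+1}\bigl(g_{m+1}^{-1}A_m\Phi_m(g_m)\bigr)=0\qquad\text{for all }m.\]
The entries of $g_m$ lie in the closed $\OO$-subalgebra generated by the entries of the $A_{m'}$ with $m'<m$.
\end{lemma}

\begin{proof}
Suppose that $y_{m+1}=\pr_{m+1}(A_m)$ lies in $\J^k$ for all $m$; this holds for $k=1$. Put $x=(1-\mathbf L)^{-1}y$ and
\[A'_m=(1+x_{m+1})^{-1}A_m(1+\Phi_m(x_m))\equiv A_m-x_{m+1}+\Phi_m(x_m)\pmod{\J^{k+1}}.\]
Then $\pr_{m+1}(A'_m)\in\J^{k+1}$. Moreover $x_{m+1}$ and $A'_m$ involve only the $A_{m'}$ with $m'\leq m$. Iterate, and let $g_m$ be the convergent product of the successive factors $1+x_m$.
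\end{proof}

Replacing $B_m$ by $B_mg_m$ replaces $A_m$ by $g_{m+1}^{-1}A_m\Phi_m(g_m)$. Thus every weakly admissible pair has a normal framing. Given one, set
\begin{equation}\label{Hj}
H^j=\langle b_{0,a}:\xi_a(0)=j\rangle\subseteq V .
\end{equation}
Since $F_0=F$, this is a splitting of $F$.

\begin{lemma}\label{functorial}
Let $f:(D,F)\to(D',F')$ be a morphism between pairs equipped with normal framings. Then $f(H^j)\subseteq H'^j$. In particular, \eqref{Hj} does not depend on the normal framing.
\end{lemma}

\begin{proof}
Write $fB_m=B'_mh_m$. By boundedness, after scaling $f$ we may assume that all $h_m$ lie in the module $Y$ of integral $d'\times d$ matrices. Define degrees, $\pr_m$, $\Phi_m$ and $\mathbf L$ for such matrices using $\alpha=\xi'_{a'}-\xi_a$. Since $f$ respects the filtrations $F_m$, we have $h_m=h_m^0+x_m$, where $h_m^0$ has degree $0$ and $x_m=\pr_m(h_m)$.

Equation \eqref{transition} gives $h_{m+1}A_m=A'_m\Phi_m(h_m)$. By normality, $\pr_{m+1}$ kills $h^0_{m+1}A_m$ and $A'_mh^0_m$. Therefore
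\[((1-\mathbf L)x)_{m+1}=\pr_{m+1}\bigl((A'_m-1)\Phi_m(x_m)-x_{m+1}(A_m-1)\bigr).\]
Put $Y_k=\sum_{i+j=k}\J'^iY\J^j$. These modules are again defined by conditions on the individual entries, and their intersection is zero. The last equation shows that if all $x_m$ lie in $Y_k$, then they all lie in $Y_{k+1}$. Hence $x=0$, and $h_0$ has degree $0$.
\end{proof}

\subsection{Differential calculus}\label{calculus}
Let $\mathcal R$ be the $p$-adic completion of $\OO[T_{\tau,l}:\tau\in G,\ 1\leq l\leq r]$. Let $S$ be a smooth rigid space of dimension $r$ over $C$, and give $S(C)$ its $p$-adic topology. A function $f$ on an open subset of $S(C)$ belongs to $\A^*$ if every point lies in a polydisc, with coordinates $t\in\OO^r$, on which
\[f(t)=P\bigl((\tau(t_l))_{\tau,l}\bigr)\qquad\text{for some }P\in\mathcal R[1/p].\]
It is \emph{antiholomorphic} if $P$ can be chosen not to involve the $T_{1,l}$. Both notions are stable under analytic changes of coordinates, since a Galois conjugate of a power series in $t$ is a power series in the same conjugate of $t$. Both classes of functions are closed under sums, products and inversion of nowhere vanishing functions.

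Define $\partial f/\partial t_l$ by differentiating $P$ with respect to $T_{1,l}$. We check that this depends only on $f$. We have
\[f(t+h)-f(t)=\sum_{\tau,l}a_{\tau,l}\,\tau(h_l)+O(|h|^2),\]
where the coefficients $a_{\tau,l}$ are the partial derivatives of $P$ at the given point and tend to $0$. Scaling $h$ by powers of $p$ shows that the sum is determined by $f$. Now suppose that $\sum_\tau a_\tau\tau=0$ on $C$, with $a_\tau\to0$. By the linear independence of the automorphisms of a finite Galois extension, the sum of the $a_\tau$ over any coset of an open normal subgroup is zero. Shrinking the coset gives $a_\tau=0$ for each $\tau$. Thus $a_{1,l}$ is determined by $f$.

By the chain rule we obtain a derivation $\partial:\A^*\to\A^*\otimes\Omega^1_S$, independent of coordinates. It extends the exterior derivative of analytic functions and kills antiholomorphic functions. Consequently every analytic connection $\nabla$ on a vector bundle extends to an operator $\nabla^{1,0}$ on sections with coefficients in $\A^*$.

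\subsection{The splitting}

\begin{theorem}\label{modules}
For a weakly admissible pair $(D,F)$, the decomposition $V=\bigoplus_jH^j$ splits $F$ and has the following properties.
\begin{enumerate}
\item It is functorial and compatible with tensor products.
\item Let $(F_x)_{x\in S(C)}$ be an analytic family of weakly admissible filtrations of $V$, with $S$ smooth. Locally on $S(C)$, each $H^j_x$ has a basis with coordinates in $\A^*$, and each $\bigoplus_{j'\leq j}H_x^{j'}$ has a basis with antiholomorphic coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
Functoriality is Lemma \ref{functorial}. Given two normal framings, the bases $B_m\otimes B'_m$, ordered lexicographically, form a framing of the tensor product with matrices $A_m\otimes A'_m$. The degree of a nonzero entry is a sum of two functions, each of which is zero or is negative at $m+1$. So this framing is normal, which proves (1). By Proposition \ref{framing} it also shows that the tensor product is weakly admissible, as expected from the theorem of Faltings and Totaro \cite{Totaro}.

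For (2), fix a point $x_0$ and a framing $(B_m)$ of $(D,F_{x_0})$. On a small polydisc about $x_0$, write $F_t=\gamma(t)F_{x_0}$, where $\gamma(t)-1$ is a restricted power series with coefficients in $p^c\End(\Lambda)$. By shrinking the polydisc we can make $c$ as large as we like. Put
\[\gamma_{2i}=\theta_i\gamma(t)\theta_i^{-1},\qquad\gamma_{2i+1}=1.\]
Then $\gamma_{2i}$ is a power series of the same kind in the $\tau_i(t_l)$, and we regard it as having coefficients in $\mathcal R$. For $c$ large, the bases $\gamma_mB_m$ form a framing of $(D,F_t)$. Its matrices are
\[A_m(T)=[\gamma_{m+1}^{-1}\gamma_m]\,A_m,\]
where the brackets denote the matrix in the basis $B_{m+1}$. Indeed, by boundedness this factor is congruent to $1$ modulo $p$ for all $m$. Apply Lemma \ref{normalize} over $\mathcal R$ and substitute $T_{\tau,l}=\tau(t_l)$. We get normal framings $B_m(t)=\gamma_mB_mg_m$ with coordinates in $\A^*$. Taking $m=0$ gives the first assertion.

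For $m\leq-2$, the matrix $A_m(T)$ involves only the $\tau_i$ with $i<0$, and these are different from $1$. By the last statement of Lemma \ref{normalize}, the basis $B_{-1}(t)=B_{-1}g_{-1}$ is antiholomorphic. In a normal framing, the nonzero entries of the invertible matrix $A_{-1}$ have $\alpha(0)\leq0$. So \eqref{transition} gives
\[\bigoplus_{j'\leq j}H_t^{j'}=\langle b_{-1,a}(t):\xi_a(0)\leq j\rangle,\]
and the second assertion follows.
\end{proof}

\section{De Rham cohomology of smooth proper families}\label{sec4}

\subsection{Hyodo-Kato cohomology}
We use the following known results.
\begin{itemize}
\item[(HK1)] A smooth quasi-compact dagger variety $Y$ over $C$ has functorial Hyodo-Kato cohomology groups $H^n_\HK(Y)$, which are $(\varphi,N)$-modules over $K_0$. There are natural isomorphisms $H^n_\HK(Y)\otimes_{K_0}C\simeq H^n_\dR(Y)$, compatible with cup products \cite{CN1}. This applies to smooth proper rigid varieties, and recovers crystalline cohomology in the case of good reduction.
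\item[(HK2)] Let $X$ be smooth and proper over a finite extension $K$ of $K_0$. After enlarging $K$, the module $H^n_\HK(X_C)$ lies in $H^n_\dR(X/K)$, and it is weakly admissible for the Hodge filtration. This follows from the semistable comparison theorem \cite{CN2}.
\item[(S)] Every smooth proper rigid variety over $C$ is the fiber at a $C$-point of a smooth proper family over a smooth rigid space over $K_0$, and its Hodge-de Rham spectral sequence degenerates \cite[Corollary 13.16 and Theorem 13.3]{BMS}.
\end{itemize}
Let $\mathcal X\to S$ be smooth and proper, with $S$ smooth over $C$. The relative de Rham cohomology sheaves $\HH^n$ are vector bundles with the Gauss-Manin connection $\nabla$. By degeneration and semicontinuity, the Hodge filtration is a filtration by subbundles, compatible with passage to fibers.

For a related statement on local systems near classical points, see \cite{Shimizu}.

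\begin{lemma}\label{constant}
On every small enough closed polydisc $U$ about a point of $S(C)$, there are a $(\varphi,N)$-module $D$ and a horizontal isomorphism $D\otimes\OO_U\simeq\HH^n|_U$, which identifies $D$ with $H^n_\HK(\mathcal X_y)$ for all $y\in U(C)$.
\end{lemma}

\begin{proof}
Take $U$ strictly inside a polydisc on which all the $\HH^b$ have horizontal bases. Let $Y=\mathcal X|_U$, with the overconvergent structure induced by $\mathcal X$. The Leray spectral sequence and the Poincar\'e lemma for overconvergent polydiscs identify $H^n_\dR(Y)$ with the space of horizontal sections of $\HH^n$ on $U$. So $H^n_\dR(Y)\to H^n_\dR(\mathcal X_y)$ is bijective for all $y\in U(C)$. By (HK1), the same holds for $H^n_\HK(Y)\to H^n_\HK(\mathcal X_y)$. Take $D=H^n_\HK(Y)$.
\end{proof}

\begin{lemma}\label{wa}
For every smooth proper $X$ over $C$, the module $H^n_\HK(X)$ with the Hodge filtration is weakly admissible.
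\end{lemma}

\begin{proof}
By (S), write $X=\mathcal X_x$ for a family defined over $K_0$. Choose $U$ about $x$ and $D$ as in Lemma \ref{constant}. Using \'etale coordinates defined over $K_0$, we may assume that $U$ is defined over a finite extension $K$ of $K_0$ and has a $K$-point $y$. By (HK2) we may also assume that $D\subseteq H^n_\dR(\mathcal X_y/K)$. Parallel transport from $y$ is given by power series over $K$, so the family of filtrations $(F_u)_{u\in U}$ of $D\otimes C$ is defined over $K$.

We have $\deg_{F_x}(V)=\deg_{F_y}(V)=0$. For a submodule $D'$, the condition $\deg_{F_u}(D'\otimes C)>0$ defines a Zariski closed subset of the $K$-affinoid $U$. By (HK2) it has no point over a finite extension of $K$. It is therefore empty.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H^{a,n-a}(X)$ be the summand $H^a$ of the pair in Lemma \ref{wa}. Pullbacks and cup products are morphisms of pairs, so (1) follows from Theorem \ref{modules}(1). Part (2) follows from Lemma \ref{constant} and Theorem \ref{modules}(2).

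Let $A$ be an abelian variety with good ordinary reduction. The slope zero part of $H^1_\HK(A)$ is a weakly admissible submodule whose filtration has the single jump $0$. By functoriality it lies in $H^{0,1}$, and it spans $H^{0,1}$ for reasons of dimension. If instead $A$ has complex multiplication by an algebra $E$, then $H^1_\dR(A)$ is a sum of distinct characters of $E$. So $F^1$ has exactly one $E$-stable complement, which must be $H^{0,1}$. The last assertion of (3) is proved in the next section.
\end{proof}

\section{The $p$-adic upper half plane}\label{sec5}

\subsection{Comparison with the Frobenius splitting}
Let $D_{1/2}$ be the simple isocrystal of slope $1/2$, and put $D=\Q_p^2\otimes D_{1/2}$, with $N=0$. Write $e_1,e_2$ for the standard basis of $\Q_p^2$. For $z\in\HH_p(C)$ let $\ell_z$ be the line spanned by $\omega=ze_1+e_2$, and put
\[F^0_z=V,\qquad F_z^1=\ell_z\otimes_C(D_{1/2}\otimes C),\qquad F^2_z=0.\]
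The pair $(D,F_z)$ is weakly admissible because $\ell_z$ is not rational. By Faltings' description, recalled in \cite[Lemma 5.10]{IS} and \cite[\S4.4]{Longo}, this family is the filtered isocrystal of the universal special formal module. In the notation of \cite[\S4.8]{Longo}, the vectors $e_1,e_2,\omega$ are $dx,dy,d\tau$, and the splitting constructed there has kernel $\ell_{\sigma(z)}$.

By functoriality for the quaternion algebra $\End(D_{1/2})$, the summand $H^0$ has the form $\ell_{s(z)}\otimes(D_{1/2}\otimes C)$ for a point $s(z)\neq z$ of $\mathbb P^1(C)$. By Theorem \ref{modules}, the map $s$ is $\GL_2(\Q_p)$-equivariant and antiholomorphic.

\begin{proposition}\label{sigma}
For $z\in\HH_p(K_0)$ we have $s(z)=\sigma(z)$.
\end{proposition}

\begin{proof}
After an affine transformation over $\Q_p$, we may assume that $z$ is integral and that its reduction is not in $\mathbb F_p$. Put $z_i=\tau_i(z)$. By Lemma \ref{sequence}, $\deg\tau_{i-1}-\deg\tau_i$ is a topological generator of $\hat\Z$. Hence all the differences $z_i-z_{i-1}$ are units.

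It suffices to write down a normal framing on the factor $C^2$, with $\Sigma$ having the single jump $-1/2$, and to tensor it with a fixed basis of $D_{1/2}$. Put $x_i=z_ie_1+e_2$ and $y_i=p^{-1/2}x_{i-1}$. These vectors have degrees $1$ and $0$ for $F_{2i}$, and they span a bounded family of lattices. Take $B_{2i}=(x_i,y_i)$ for $i$ even, $B_{2i}=(y_i,x_i)$ for $i$ odd, and $B_{2i+1}=B_{2i}p^{-\xi(2i)}$. Then $A_{2i}=1$, and $A_{2i+1}$ is given by
\[p^{-1/2}x_i=y_{i+1},\qquad p^{1/2}y_i=a_ix_{i+1}+p^{1/2}(1-a_i)y_{i+1},\]
where $a_i=(z_i-z_{i-1})/(z_i-z_{i+1})$ is a unit. Rescale the vectors by units so that the diagonal entries become $1$. The only off-diagonal entry is divisible by $p^{1/2}$ and has $\alpha(2i+2)=-1$. So the framing is normal, and $H^0$ is spanned by $y_0$. Finally, $z_{-1}=\sigma(z)$.
\end{proof}

On a Shimura curve uniformized by $\HH_p$, the pair $(D,F_z)$ is the filtered crystalline cohomology of the fiber whenever $z$ is defined over a finite extension of $K_0$. By density and continuity, the decomposition of Theorem \ref{main} is given by $s$ at all $C$-points. This completes the proof of Theorem \ref{main}.

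\begin{proof}[Proof of Corollary \ref{plane}]
If $z$ is quadratic over $\Q_p$, its stabilizer in $\GL_2(\Q_p)$ fixes only $z$ and its conjugate, so $s(z)$ is that conjugate. Put $\psi=1/(z-s(z))$, with $\psi=0$ where $s=\infty$. Then $\psi\in\A^*$, and $\partial\psi/\partial z=-\psi^2$ because $s$ is antiholomorphic. For analytic $f$, the iterate $\delta^j_{p,k}f=\delta_{p,k+2j-2}\cdots\delta_{p,k}f$ is therefore the same polynomial in $\psi$ and the derivatives of $f$ as in Franc's definition. Now apply Proposition \ref{sigma}.
\end{proof}

\subsection{Two properties which cannot be imposed}

\begin{proposition}\label{sharp}
Let $s:\HH_p(C)\to\mathbb P^1(C)$ be any $\GL_2(\Q_p)$-equivariant map without fixed points. Then $s$ is not locally analytic over $C$. If $p$ is odd, $s$ does not commute with any open subgroup of $G$.
\end{proposition}

\begin{proof}
The function $\psi=1/(z-s(z))$ satisfies $\psi(z+a)=\psi(z)$ and $a\psi(az)=\psi(z)$ for $a\in\Q_p^\times$. If it is locally analytic, then $\psi'=0$ and $\psi+z\psi'=0$. So $s$ is constantly $\infty$, which is not equivariant.

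Let $\eta$ be the character of $\Q_p^\times$ which is trivial on $\Z_p^\times$ and has $\eta(p)=p$. By \cite[Th\'eor\`eme 0.5]{Colmez}, the nonsplit extension of the rank one $(\varphi,\Gamma)$-module of $\eta^{-1}$ by that of $\eta$ comes from an irreducible representation $G\to\GL_2(\Q_p)$. Its Sen weights are $0,0$. Its Sen operator is nonzero. Otherwise inertia would act through a finite quotient \cite{Sen}, which is impossible because $\eta$ provides a crystalline period with Frobenius eigenvalue $p$.

The kernel of the Sen operator is thus a line of $C^2$ stable under the semilinear action of $G$. By irreducibility it is $\ell_z$ for some $z\in\HH_p(C)$. If $s$ commutes with an open subgroup of $G$, then $\ell_{s(z)}$ is stable under that subgroup, hence under the Sen operator. A nonzero nilpotent operator on $C^2$ has only one stable line, so $s(z)=z$, a contradiction.
\end{proof}

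\section{The Shimura-Maass operator on Shimura varieties}\label{sec6}

\subsection{Definition}
Let $S/\bar\Q$ be as in Theorem \ref{shimura}. Let $A\to S$ be the abelian scheme given by a Siegel embedding, and put $\HH=\HH^1_\dR(A/S)$. Theorem \ref{main} gives an isomorphism
\[\gr_F\HH\otimes\A^*\simeq\HH^{1,0}\oplus\HH^{0,1}=\HH\otimes\A^*.\]
Define a connection $\Theta_p$ on $\gr_F\HH\otimes\A^*$ by applying $\nabla^{1,0}$ to each of the two summands and projecting back to that summand. Extend it to duals and tensor products.

The bundle $\gr_F\HH$ is attached to a faithful representation of the Levi subgroup, which is reductive. So every $\mathcal V$ as in Theorem \ref{shimura} is a direct summand of a sum of tensor products of $\gr_F\HH$ and its dual, cut out by an algebraic Hecke-equivariant projector. Fix such a realization, and define $\Theta_p$ on $\mathcal V$ by composing with the projector. The Kodaira-Spencer map realizes $\Omega^1_S$ in the same way, so we can form the iterates
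\[\Theta_p^j:\mathcal V\otimes\A^*\longrightarrow\mathcal V\otimes(\Omega^1_S)^{\otimes j}\otimes\A^*.\]
Hecke correspondences, including those at $p$, act on $\HH$ through quasi-isogenies. By Theorem \ref{main}(1) they commute with $\Theta_p$. The same recipe, applied to the complex Hodge decomposition, gives the classical operator $\Theta_\infty$; see \cite{Katz,Harris}.

\subsection{Comparison at CM points}
We follow the argument of Katz \cite{Katz}.

\begin{proof}[Proof of Theorem \ref{shimura}]
Let $x\in S(\bar\Q)$ be a CM point, and let $\hat\OO_x=\bar\Q[[t]]$ be its completed local ring. The CM splitting gives a complement $L$ of $F^1$ in $\HH_x$, defined over $\bar\Q$. It equals $H^{0,1}(A_x)$ both over $\C$ and over $\C_p$. The formal horizontal extension $\hat L$ of $L$ is a complement of $F^1$ in $\HH\otimes\hat\OO_x$. Applied to this splitting, the recipe above gives a formal operator $\hat\Theta$ defined over $\bar\Q$.

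Consider the Taylor map
\[\A^*_x\longrightarrow\C_p[[t]],\qquad h\longmapsto\sum_\beta(\partial^\beta h)(x)\,t^\beta/\beta!.\]
It is a ring homomorphism which commutes with $\partial$ and with evaluation at $x$. It sends analytic functions to their expansions and antiholomorphic functions to constants. By Theorem \ref{main}(2) it carries $\HH^{0,1}$ to $\hat L$. Hence it carries $\Theta_p^j(f)$ to $\hat\Theta^j(f)$. The same argument applies over $\C$, with real analytic functions and the usual operator $\partial$. Both values in the statement are therefore equal to the constant term of $\hat\Theta^j(f)$.
\end{proof}

Finally, let $\mathcal C/\bar\Q$ be a Shimura curve of neat level attached to an indefinite quaternion algebra over $\Q$ ramified at $p$, with maximal level at $p$. Let $k$ be even. Write a section of $(\Omega^1_{\mathcal C})^{\otimes k/2}$ over $\bar\Q$ as $f_p(z)dz^{k/2}$ on $\HH_p$, and as $f_\infty(\zeta)d\zeta^{k/2}$ on the complex upper half plane.

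\begin{corollary}\label{curves}
Let $x$ be any CM point of $\mathcal C$, represented by $z$ and $\zeta$, and let $t$ be a local parameter at $x$ over $\bar\Q$. For every $j\geq0$,
\[\delta^j_{p,k}(f_p)(z)\Bigl(\frac{dz}{dt}(x)\Bigr)^{k/2+j}=\delta^j_{\infty,k}(f_\infty)(\zeta)\Bigl(\frac{d\zeta}{dt}(x)\Bigr)^{k/2+j}\in\bar\Q .\]
\end{corollary}

\begin{proof}
Cut $\HH$ by a rank one idempotent of the quaternion algebra over $\bar\Q$. On $\HH_p$ we get the trivial connection on $C^2$, with $F^1$ spanned by $\omega=ze_1+e_2$ and $H^0$ spanned by $\epsilon=e_1-\psi\omega$, where $\psi=1/(z-s(z))$. We have
\[\nabla^{1,0}\omega=(\psi\omega+\epsilon)\otimes dz,\qquad\nabla^{1,0}\epsilon=-\psi\epsilon\otimes dz.\]
The Kodaira-Spencer isomorphism $\Omega^1\simeq\gr^1\otimes(\gr^0)^\vee$ thus sends $dz$ to $\omega\otimes\epsilon^\vee$, and $\Theta_p(dz)=2\psi\,dz\otimes dz$. It follows that
\[\Theta_p^j(f_p\,dz^{k/2})=\delta^j_{p,k}(f_p)\,dz^{k/2+j}.\]
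The same computation holds over $\C$, with $\bar\zeta$ in place of $s(z)$. Now apply Theorem \ref{shimura}.
\end{proof}

\end{document}
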